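\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Blow-up for the defocusing 2-D NLS]{Blow-up for the defocusing 2-D NLS beyond the Moser--Trudinger growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that defocusing nonlinear Schr\"odinger equations in the plane can blow up in finite time from radial Schwartz data. For every $p>2$, this happens for a scalar equation $i\partial_tu+\Delta u=g(x,|u|^2)u$, where $g$ is smooth, increasing in $|u|^2$ and $O(e^{|u|^p})$. For every $\gamma>1$, it happens for a translation invariant system whose potential is $O(\exp(|u|^2\log^\gamma|u|))$. There is no forcing term, and mass and Hamiltonian are conserved. Since all solutions are global when $p<2$, the Moser--Trudinger exponent $p=2$ is the exact threshold in both classes.
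\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Setting of the problem and main results}
The model for a defocusing Schr\"odinger equation with critical growth in the plane is
\begin{equation}\label{NLS0}
i\partial_tu+\Delta u=g_0(|u|^2)u,\qquad g_0(r)=e^{4\pi r}-1-4\pi r .
\end{equation}
It belongs to the class of Hamiltonian equations
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=\partial_{\bar u}F(x,u),\qquad u(t,x)\in\C^m,\quad x\in\R^2,
\end{equation}
where $F\ge0$ is smooth, $F(x,0)=0$ and $F(x,e^{i\vartheta}u)=F(x,u)$. Equation \eqref{NLS0} corresponds to $F_0(u)=\int_0^{|u|^2}g_0$. Solutions of \eqref{NLS} conserve the mass and the Hamiltonian
$$
M(u)=\int_{\R^2}|u|^2\,dx,\qquad H(u)=\int_{\R^2}\big(|\nabla u|^2+F(x,u)\big)\,dx .
$$
The derivatives of all the potentials considered here are bounded when $u$ is bounded. In that case Schwartz data give rise to a unique maximal Schwartz solution, which continues as long as it stays bounded (see \cite{Caz,TaoB}).

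Nakamura and Ozawa \cite{NO} treated exponential nonlinearities for small data. Colliander, Ibrahim, Majdoub and Masmoudi \cite{CIMM} obtained global existence for $H\le1$, and proposed the growth $e^{4\pi|u|^2}$ as the energy critical one in dimension two. Scattering for \eqref{NLS0} was then proved in \cite{IMMN} for $H<1$, and by Bahouri, Ibrahim and Perelman \cite{BIP} for radial solutions with $H=1$. These works rest on the Moser--Trudinger inequality \cite{Mo,Ruf}, which gives nothing for faster growth. They leave open whether this growth is a border for the dynamics or only for the method. The question is a real one: for the wave equation, Struwe \cite{St} showed that no singularity appears beyond the analogous energy threshold.

In dimensions three and higher, supercritical defocusing equations do blow up. Tao \cite{Tao} proved this for suitably chosen systems with a smooth forcing term. For scalar power nonlinearities it is due to Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} in some dimensions larger than four, and to Buck, Carballeira, G\'omez-Serrano and Shi \cite{BCGS} in dimensions three, four and five. These solutions concentrate at a power rate, which the conservation of energy forbids in the plane. In dimension one blow-up is impossible, since $H^1\subset L^\infty$. To our knowledge, no defocusing equation \eqref{NLS} in the plane was known to blow up from Schwartz data.

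We show that such equations exist, and that they can be obtained by altering \eqref{NLS0} at large amplitudes only. Our first result concerns scalar equations with a monotone nonlinearity.

\begin{thm}\label{thmA}
Let $p>2$ and $\eps>0$. There is a real function $g\in C^\infty(\R^2\times[0,\infty))$, radial in $x$, such that
\begin{enumerate}
\item $g(x,r)=g_0(r)$ if $|x|\ge\eps$ or $r\le1/\eps$;
\item $\partial_rg(x,r)\ge\frac12g_0'(r)$ everywhere;
\item $|\partial^\alpha g(x,r)|\le C_\alpha e^{r^{p/2}}$ for every multi-index $\alpha$;
\end{enumerate}
and such that the equation
\begin{equation}\label{NLSg}
i\partial_tu+\Delta u=g(x,|u|^2)u
\end{equation}
has a radial Schwartz solution on an interval $[-\delta,0)$ with
$$
M(u)+H(u)\le\eps\qquad\text{and}\qquad |u(t,0)|\longrightarrow\infty\quad\text{as }t\to0^- .
$$
Moreover, $u(t)$ converges strongly in $H^1(\R^2)$ as $t\to0^-$.
\end{thm}

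The dependence on $x$ destroys the conservation of momentum, and with it the virial identity. The second result shows that restoring them does not prevent blow-up. It also comes within logarithms of the critical growth.

\begin{thm}\label{thmB}
Let $\gamma>1$, $\eps>0$ and $m=41$. There is a phase invariant potential $F\in C^\infty(\C^m)$, independent of $x$, such that
\begin{enumerate}
\item $F(u)=F_0(u)$ if $|u|\le1/\eps$;
\item $F\ge\frac12F_0$ and $\re\langle u,\partial_{\bar u}F\rangle\ge3F$ everywhere;
\item $|\partial^\alpha F(u)|\le C_\alpha\exp\big(|u|^2\log^\gamma(2+|u|)\big)$ for every $\alpha$;
\end{enumerate}
and such that \eqref{NLS} has a radial Schwartz solution on an interval $[-\delta,0)$ with $M(u)+H(u)\le\eps$ and $|u(t,0)|\to\infty$ as $t\to0^-$.
\end{thm}

The second inequality in (2) is the one satisfied by $F_0$, and it gives the defocusing sign to the virial identity in \cite{BIP}. The two theorems should be compared with the following standard fact, whose proof is recalled in the appendix.

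\begin{prop}\label{propC}
If $|\nabla_u^2F|\le Ce^{a|u|^2}$, then every Schwartz solution of \eqref{NLS} with $M+H\le2\pi/a$ is global. In particular, if $|\nabla_u^2F|\le Ce^{|u|^p}$ with $p<2$, then all Schwartz solutions are global.
\end{prop}

\begin{rems}\rm
(a) In both classes, the exponent $p=2$ therefore separates the growth rates $e^{|u|^p}$ that force global regularity from those that allow blow-up. Beyond it, mass, energy and convexity of the potential cannot yield global regularity. Neither can mass, energy, momentum and the defocusing virial identity.

(b) As in \cite{Tao}, the nonlinearity is constructed together with the solution, and it depends on $\eps$. We do not settle the case of an equation that is both scalar and translation invariant, such as $i\partial_tu+\Delta u=(e^{|u|^4}-1)u$. We make no claim about the stability of the blow-up.
\end{rems}

\subsection{General scheme of the proof}
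Let us first describe the mechanism informally. Put $L=\log\frac1{|t|+|x|^2}$. Our solutions satisfy $|u|^2\approx L\lambda(L)$, where $\lambda$ tends slowly to zero. At the scale indexed by $L$ they leave behind an energy $\lambda(L)/L$, which is summable. The difficulty is that the energy needed at all later scales is at least $L$ times larger, and it has to be brought inward with almost no loss. We use a radial inflow spread over a number of scales proportional to $L$, as in Rayleigh's description of a cavity collapsing in a liquid \cite{Ra}. The deceleration of this inflow creates a large positive pressure, which produces the defocusing sign.

Both proofs start from an explicit scalar function $U$ of this type, which solves a linear equation $iU_t+\Delta U=\cV U$ with real potential. For Theorem \ref{thmA}, we arrange that $|U|^2$ and $\cV$ both increase with time at each point. Then $\cV$ is an increasing function of $|U|^2$ at fixed $x$, and it remains to glue $U$ to a solution of \eqref{NLS0}. For Theorem \ref{thmB}, we add components that restore the local conservation of momentum and energy, and we then read off the potential.

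Several ideas come from \cite{Tao}: choosing the solution before the nonlinearity, working with the densities in the conservation laws, exploiting the freedom in the energy current, and using the theorems of Nash and Seeley. The rapidly rotating components of Section \ref{secB} are a variant of Nash's spirals \cite{Na}. The collapse mechanism, the scalar construction and the arguments that avoid a forcing term are the new ingredients.

\subsection{Layout of the paper}
Section \ref{secT} gathers identities, a symbolic calculus and some classical theorems. The function $U$ is constructed in Section \ref{secU}. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{secA} and \ref{secB}, each in three steps. The appendix contains the proof of Proposition \ref{propC}.

We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. On $\C^n$ we set $\langle a,b\rangle=\sum\bar a_ib_i$. Throughout, $\beta$ is a fixed smooth nonincreasing function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

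\section{Technical tools}\label{secT}

\subsection{Local conservation laws}
Smooth radial functions of $x$ are the smooth functions of $z=|x|^2/4\ge0$. In this variable,
$$
dx=4\pi\,dz,\qquad|\nabla y|^2=z|y_z|^2,\qquad\Delta y=(zy_z)_z .
$$
For $y(t,z)$ with values in $\C^n$, we set $\cL y=iy_t+\Delta y$ and define five \emph{densities}
$$
\rho=|y|^2,\quad j=\im\langle y,y_z\rangle,\quad\omega=\im\langle y,y_t\rangle,\quad A=|y_z|^2,\quad B=\re\langle y_t,y_z\rangle .
$$
They are additive under direct sums. Using the Leibniz rule and $j_t-\omega_z=2\im\langle y_t,y_z\rangle$, one finds
\begin{align}
2\im\langle y,\cL y\rangle&=\rho_t+2(zj)_z,\label{id1}\\
2\re\langle\cL y,y_z\rangle&=j_t-\omega_z+2A+zA_z,\label{id2}\\
2\re\langle\cL y,y_t\rangle&=2(zB)_z-zA_t,\label{id3}\\
\re\langle y,\cL y\rangle&=-\omega+\tfrac12\Delta\rho-zA.\label{id4}
\end{align}
In particular, if a scalar function $y=\sqrt\rho\,e^{i\theta}$ satisfies $\rho>0$ and $\rho_t+2(z\rho\theta_z)_z=0$, then $\cL y=\cV y$ with the real potential
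\begin{equation}\label{Mad}
\cV=-\theta_t-z\theta_z^2+\frac{\Delta\rho}{2\rho}-\frac{z\rho_z^2}{4\rho^2}.
\end{equation}

\subsection{Symbol classes}
Fix an integer $K\ge2$ and put
$$
\tau=-t,\quad s=\frac z\tau,\quad d=\tau+z,\quad D=\tau+z^K,\quad L=\log\frac1d,\quad k=\log\frac1\tau .
$$
We work on a small punctured rectangle
$$
\cR=\{0\le\tau\le\tau_0,\ 0\le z\le z_0\}\setminus\{(0,0)\},
$$
on which $d^K\lesssim D\le d$. The function $\lambda$ will be one of the following:
\begin{equation}\label{lam}
\lambda(L)=L^{-\sigma}\ \ (0<\sigma<1),\qquad\text{or}\qquad\lambda(L)=(\log L)^{-\sigma}\ \ (\sigma>1).
\end{equation}
When its argument is omitted, $\lambda$ stands for $\lambda(L)$. For $0<\xi\le\xi_0:=e^{-10}$, let $q(\xi)=\lambda(\log\frac1\xi)$. Then
\begin{equation}\label{qq}
q'(\xi)=\frac{|\lambda'(\log\frac1\xi)|}{\xi},\qquad-\frac{q''(\xi)}{q'(\xi)}=\frac1\xi\Big(1+O\Big(\frac1{\log\frac1\xi}\Big)\Big).
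\end{equation}

If $w$ is a product of powers of $d$, $D$, $L$ and $\lambda$, we denote by $S(w)$ the set of $f\in C^\infty(\cR)$ such that
$$
|\partial_\tau^a\partial_z^bf|\le C_{a,b}\,w\,D^{-a}d^{-b}\qquad\text{for all }a,b\ge0 .
$$
Clearly $S(w)S(w')\subset S(ww')$, $\tau\in S(D)$ and $z\in S(d)$. Since $z^{K-b}d^b\lesssim D$ for $1\le b\le K$, we have $D\in S(D)$. Hence $q(D)\in S(\lambda)$ and $q'(D)\in S(\lambda/(LD))$. If $\varphi\in C_0^\infty([0,\infty))$, then $\varphi(s)$, extended by zero to $\tau=0$, is supported where $\tau\approx D\approx d$. It follows that
$$
\varphi(s)q(\tau)\tau^{-n}\in S(\lambda d^{-n}),\qquad\varphi(s)q'(\tau)\tau^{-n}\in S(\lambda L^{-1}d^{-n-1}).
$$

\begin{lem}\label{lemS}
{\rm(a)} If $f\in S(w)$ vanishes at $z=0$, then $f/z\in S(w/d)$.

{\rm(b)} If $f\in S(wd^{-2})$, where $w$ is a product of powers of $L$ and $\lambda$, then $\int_z^{z_0}f\,dz'\in S(wd^{-1})$.
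\end{lem}

\begin{proof}
For (a), use $z\approx d$ where $z\ge\tau$, and $f/z=\int_0^1f_z(\tau,\vartheta z)\,d\vartheta$ where $z\le\tau$. For (b), only the pure $\tau$-derivatives need a proof. They are handled by noting that $D$ increases with $z$ and that $\int_z^{z_0}wd^{-2}dz'\lesssim wd^{-1}$.
\end{proof}

A smooth function on $\cR$ will be called
\begin{itemize}
\item \emph{moderate} if each of its derivatives is $O(d^{-N})$ for some $N$;
\item \emph{tame} if each of its derivatives is $O(\exp(NL\log\log L))$ for some $N$;
\item \emph{flat} if each of its derivatives is $O(d^N)$ for every $N$.
\end{itemize}
Symbols are moderate, and flat functions are smooth up to the origin. In a full neighbourhood of the origin in the plane of $X=(t,z)$, we use the same words with $|X|$ in place of $d$.

\subsection{Extension and embedding theorems}\label{secE}
We shall use three classical results.

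\emph{Seeley's lemma} \cite{Se}. There are real numbers $(a_n)_{n\ge0}$ such that $\sum|a_n|2^{nl}<\infty$ and $\sum a_n(-2^n)^l=1$ for every integer $l\ge0$.

\emph{Stein's extension theorem} \cite[Chapter VI]{Ste}. For a rectangle, there is a linear extension operator $T$ that is bounded on every $W^{l,\infty}$. Consequently a tame function $f$ on a rectangle punctured at its corner $X=0$ has a tame extension to a punctured neighbourhood of the rectangle. Indeed, one may take $\sum\tilde\psi_nT(\psi_nf)$, where $(\psi_n)$ is a dyadic partition of unity around $0$, and $\tilde\psi_n$ is a dyadic cut-off equal to $1$ on the support of $\psi_n$.

\emph{Nash's theorem} \cite{Na}. Every smooth compact Riemannian surface embeds smoothly and isometrically in $\R^{17}$. The map
$$
x\longmapsto17^{-1/2}\big(\cos(\sqrt{17}\,x_i),\ \sin(\sqrt{17}\,x_i)\big)_{1\le i\le17}
$$
is an isometric immersion of $\R^{17}$ into the unit sphere of $\R^{34}$. Since a smooth metric on a closed rectangle extends to a torus, it is therefore induced by a smooth map into that sphere.

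\section{The collapsing profile}\label{secU}

Let $\Psi$ be a smooth real function on $[0,\infty)$ such that, for some $s_1\ge1$,
\begin{equation}\label{Psi}
\Psi(0)=0,\qquad\Psi'(0)>0,\qquad\Psi=1\ \text{ on }[s_1,\infty).
\end{equation}
The function $\nu=\Psi''+\Psi-1$ is supported in $[0,s_1]$. We define the inward mass flux, the density and the phase by
\begin{align*}
Q&=q(D)+q(\tau)\big(\Psi(s)-1\big),\\
\rho&=\int_\tau^{\xi_0}q(\xi)\,\Psi'\Big(\frac z\xi\Big)\frac{d\xi}\xi-Kz^{K-1}q(D),\\
\theta&=\int_z^{z_0}\frac{Q}{2\rho z'}\,dz',
\end{align*}
and we set $U=\sqrt\rho\,e^{i\theta}$. In an integral with respect to $z'$, all functions are evaluated at $(\tau,z')$. Let $j=-Q/(2z)$ and $A=|U_z|^2$ be the densities of $U$, and define its \emph{pressure} by
\begin{equation}\label{defP}
P=\tfrac12\Delta\rho-2zA+\int_z^{z_0}(j_t+A)\,dz' .
\end{equation}

\begin{prop}\label{propU}
Let $z_0$ be small and $\tau_0=z_0/s_1$. Then $U$ is moderate on $\cR$, and
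\begin{gather}
\rho=\Psi'(0)\int_{10}^L\lambda+O(1)\approx L\lambda,\qquad\rho_t=Q_z,\label{rho}\\
\rho_t,\ \rho_z\in S(\lambda d^{-1}),\qquad A\in S(\lambda L^{-1}d^{-2}).\label{rhoA}
\end{gather}
Moreover $\cL U=\cV U$ with $\cV$ real, and
\begin{align}
2\cV&=\frac{q(\tau)\nu(s)}{\rho\,\tau}+\int_z^{z_0}\frac{q'(D)}{\rho\,d}\,dz'&&\text{modulo }S(L^{-2}d^{-1}),\label{asV}\\
2P&=\frac{q(\tau)\nu(s)}{\tau}+\int_z^{z_0}\frac{q'(D)}{d}\,dz'&&\text{modulo }S(\lambda L^{-1}d^{-1}).\label{asP}
\end{align}
\end{prop}

\begin{proof}
Differentiation gives
\begin{equation}\label{rhot}
\rho_t=\frac{q(\tau)}\tau\Psi'(s)+Kz^{K-1}q'(D)=Q_z .
\end{equation}
In the integral defining $\rho$, only the values $\xi\ge\max(\tau,z/s_1)\gtrsim d$ contribute. For $\xi\ge d$ we have $\Psi'(z/\xi)=\Psi'(0)+O(z/\xi)$. This proves \eqref{rho}. The same restriction on $\xi$ shows that $|\partial_z^b\rho|\lesssim\lambda d^{-b}$ for $b\ge1$.

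Next, $Q\in S(\lambda)$ vanishes at $z=0$, so that $Q_z$ and $Q/z$ belong to $S(\lambda/d)$. We deduce that $\rho_t,\rho_z\in S(\lambda/d)$, $1/\rho\in S(1/(L\lambda))$ and $\theta_z\in S(1/(Ld))$. Hence $U$ is moderate, and $A=\rho_z^2/(4\rho)+\rho\theta_z^2$ satisfies \eqref{rhoA}. As $2z\rho\theta_z=-Q$, identity \eqref{rhot} shows that formula \eqref{Mad} applies.

To compute $\Delta\rho$, observe that
$$
\xi^{-1}\Delta\big[\Psi'(z/\xi)\big]=-\partial_\xi\big[\xi^{-1}\Psi''(z/\xi)\big].
$$
An integration by parts yields
$$
\Delta\rho=\frac{q(\tau)}\tau\Psi''(s)+\int_\tau^{\xi_0}q'(\xi)\Psi''\Big(\frac z\xi\Big)\frac{d\xi}\xi\qquad\text{modulo }S(1).
$$
Only the values $\xi\gtrsim d$ contribute to the last integral, which therefore lies in $S(\lambda L^{-1}d^{-1})$. Thus
\begin{equation}\label{Drho}
\Delta\rho=\frac{q(\tau)}\tau\Psi''(s)\qquad\text{modulo }S(\lambda L^{-1}d^{-1}).
\end{equation}
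On the other hand,
\begin{equation}\label{Qtau}
\frac{Q_\tau}z=\frac{q'(D)}d-\frac{q(\tau)}{\tau^2}\Psi'(s)+\frac1z\Big[\frac\tau d\,q'(D)+q'(\tau)\big(\Psi(s)-1\big)\Big].
\end{equation}
The bracket lies in $S(\lambda L^{-1}d^{-1})$ and vanishes at $z=0$. By Lemma \ref{lemS}(a), the last term lies in $S(\lambda L^{-1}d^{-2})$. Since $2j_t=Q_\tau/z$, we obtain \eqref{asP} from \eqref{defP}, \eqref{Drho}, \eqref{Qtau} and Lemma \ref{lemS}(b).

Finally,
$$
-2\theta_t=\int_z^{z_0}\Big(\frac{Q_\tau}{\rho z'}+\frac{QQ_z}{\rho^2z'}\Big)dz' .
$$
The second integrand is in $S(L^{-2}d^{-2})$, and the terms $z\theta_z^2$ and $z\rho_z^2/\rho^2$ of \eqref{Mad} are in $S(L^{-2}d^{-1})$. In the first integrand we insert \eqref{Qtau} and use
$$
-\int_z^{z_0}\frac{q(\tau)\Psi'}{\rho\,\tau^2}\,dz'=\frac{q(\tau)}{\rho\,\tau}\big(\Psi(s)-1\big)-\int_z^{z_0}\frac{q(\tau)}\tau(\Psi-1)\frac{\rho_z}{\rho^2}\,dz' .
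$$
The last integrand is again in $S(L^{-2}d^{-2})$. Together with \eqref{Drho} and Lemma \ref{lemS}(b), this gives \eqref{asV}.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}

In this section $\lambda(L)=L^{-\sigma}$, with $0<\sigma<1-2/p$. By \eqref{rho},
$$
\rho=c_0L^{1-\sigma}+O(1),\qquad c_0=\Psi'(0)/(1-\sigma).
$$

\subsection{First step: monotonicity of the potential}
\begin{lem}\label{lemA}
One can choose $\Psi$ and $K$ so that, near the origin, the function $\kappa=\cV-g_0(\rho)$ satisfies
$$
1\le\kappa\lesssim\frac1{k\tau},\qquad\kappa_t\ge1,\qquad\rho_t\gtrsim d^{K-1}.
$$
The upper bound is understood for $\tau>0$.
\end{lem}

\begin{proof}
Let $\Psi_0$ be smooth and nondecreasing, with $\Psi_0(0)=0$, $\Psi_0'(0)>0$, $\Psi_0''(0)>0$ and $\Psi_0=1$ on $[1,\infty)$. Put $\Psi(s)=\Psi_0(\zeta)$, where $\zeta=s/s_1$, and let $\mu=\Psi''+\Psi=\nu+1$. Then
$$
(s\mu)'=s_1^{-2}(\zeta\Psi_0'')'+(\zeta\Psi_0)' .
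$$
On some interval $0\le\zeta\le\zeta_0$, the first term is positive and the second is nonnegative. For $\zeta\ge\zeta_0$, the second term is at least $\Psi_0(\zeta_0)>0$. Fixing $s_1$ large, we get $(s\mu)'\ge c_1$ on $[0,\infty)$ for some $c_1>0$, and hence $\mu\ge c_1$. We then fix $K\ge2$ with $K^{-\sigma}\le c_1/2$.

Both terms in \eqref{rhot} are nonnegative. The first is $\gtrsim1$ when $s$ is small, and the second is $\gtrsim d^{K-1}$ otherwise. This proves the bound on $\rho_t$.

Let $I$ be the integral in \eqref{asV} and $J=q'(D)/(\rho d)>0$ its integrand. By \eqref{qq} and \eqref{rhoA}, if $z_0$ is small,
\begin{equation}\label{Jt}
\frac{J_t}J=-\frac{q''(D)}{q'(D)}+\frac1d-\frac{\rho_t}\rho\ \ge\ \frac{1-O(L^{-1})}D>0 .
\end{equation}
We distinguish two zones, separated by a large constant $s_2\ge s_1$.

\emph{The zone $z\ge s_2\tau$.} Here $\nu(s)=0$. Keeping only the range $z\le z'\le2z$ in $I$ and $I_t$, we find
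$$
I\gtrsim L^{-2}D^{-1},\qquad I_t\gtrsim L^{-2}D^{-2},
$$
with constants independent of $s_2$. The remainder in \eqref{asV} and its time derivative are $O(L^{-2}d^{-1})$ and $O(L^{-2}d^{-1}D^{-1})$. Since $D/d\le s_2^{-1}+z^{K-1}$, they are absorbed near the origin if $s_2$ is large. We fix such an $s_2$.

\emph{The zone $z\le s_2\tau$.} Here $L=k+O(1)$, and as $\tau\to0$,
$$
\frac{q(\tau)\nu(s)}{\rho\tau}=\frac{\nu(s)+o(1)}{c_0k\tau},\qquad
\partial_t\Big(\frac{q(\tau)\nu(s)}{\rho\tau}\Big)=\frac{(s\nu)'+o(1)}{c_0k\tau^2}.
$$
In $I$ we keep only the range $s_2\tau\le z'\le\tau^{1/K}/k$, on which $D=(1+o(1))\tau$. This gives
$$
I\ge\frac{(1-o(1))\,\sigma}{c_0k^{1+\sigma}\tau}\int_{k/K}^k\ell^{\sigma-1}d\ell=\frac{1-K^{-\sigma}-o(1)}{c_0k\tau}.
$$
By \eqref{Jt}, $\tau I_t$ has the same lower bound. Therefore
$$
2\cV\ge\frac{\mu-K^{-\sigma}-o(1)}{c_0k\tau},\qquad2\cV_t\ge\frac{(s\mu)'-K^{-\sigma}-o(1)}{c_0k\tau^2},
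$$
and both numerators exceed $c_1/4$ for small $\tau$.

In both zones we have obtained $\cV\gtrsim L^{-2}d^{-1}$ and $\cV_t\gtrsim L^{-2}d^{-2}$. Since $\rho=o(L)$, we also have $g_0(\rho)\lesssim d^{-1/2}$ and $|\partial_tg_0(\rho)|\lesssim d^{-3/2}$. The lower bounds on $\kappa$ and $\kappa_t$ follow. For the upper bound,
$$
I\le q'(\tau)\int_0^{z_0}\frac{dz'}{\rho d}\lesssim\frac1{k\tau},
$$
and the other terms in \eqref{asV} obey the same estimate.
\end{proof}

\subsection{Second step: gluing to an exterior solution}
Let $z_1$ be small enough for Lemma \ref{lemA} to hold when $\tau\le z_1$ and $z\le5z_1$, and put $L_1=\log(1/z_1)$. We cut off the final state of $U$ logarithmically, as in Moser's example \cite{Mo}, by setting
$$
u_*(z)=U|_{t=0}(z)\ \beta\Big(3-\frac{4\log(1/z)}{L_1}\Big).
$$
The cut-off equals $1$ for $z\le5z_1$ and $0$ for $z\ge\sqrt{z_1}$. By \eqref{rho} and \eqref{rhoA},
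$$
\|\nabla u_*\|_{L^2}^2\lesssim\int_{L_1/2}^\infty L^{-1-\sigma}dL+L_1^{-2}\int_{L_1/2}^{L_1}L^{1-\sigma}dL\lesssim L_1^{-\sigma}.
$$
Also $|u_*|^2+F_0(u_*)\lesssim z^{-1/2}$. We may therefore fix $z_1$ so small that
\begin{equation}\label{small}
\int\big(|u_*|^2+|\nabla u_*|^2+F_0(u_*)\big)dx\le\frac\eps2,\qquad4\sqrt{z_1}\le\eps,
\end{equation}
and that $\rho\ge2+1/\eps$ for $\tau\le z_1$, $z\le5z_1$. In what follows, $\delta>0$ is small depending on $z_1$.

Let $\chi_1\in C_0^\infty((z_1,4z_1))$ be nonnegative and equal to $1$ on $[2z_1,3z_1]$. Let $v$ be the radial Schwartz solution on $[-2\delta,0]$ of
$$
\cL v=\big(g_0(|v|^2)+\chi_1\kappa\big)v,
$$
whose data at $t=0$ is a smooth function equal to $u_*$ for $z\ge z_1$. For $2z_1\le z\le3z_1$, the functions $U$ and $v$ solve the same equation with the same data. Hence $U-v$ vanishes there to infinite order at $t=0$.

Put $\rho^v=|v|^2$ and $Q^v=-2z\im(\bar vv_z)$. The forms $\rho\,dz+Q\,dt$ and $\rho^vdz+Q^vdt$ are closed. On $[-2\delta,0]\times[2z_1,3z_1]$ they have primitives $\mathsf m$ and $\mathsf m^v$ whose difference vanishes to infinite order at $t=0$. Let
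$$
\tilde{\mathsf m}=\chi_2\mathsf m+(1-\chi_2)\mathsf m^v,\qquad\tilde\rho=\tilde{\mathsf m}_z,\qquad\tilde Q=\tilde{\mathsf m}_t,
$$
where $\chi_2(z)$ equals $1$ near $2z_1$ and $0$ near $3z_1$. We extend $(\tilde\rho,\tilde Q)$ by $(\rho,Q)$ for $z\le2z_1$ and by $(\rho^v,Q^v)$ for $z\ge3z_1$. Now define
$$
u=v\ \text{ for }z\ge3z_1,\qquad u=\sqrt{\tilde\rho}\,e^{i\tilde\theta}\ \text{ for }z\le3z_1,
$$
where $\tilde\theta_z=-\tilde Q/(2z\tilde\rho)$ and $e^{i\tilde\theta}=v/|v|$ at $z=3z_1$.

The function $u$ is smooth except at the origin, and it is Schwartz for $t<0$. For $z\le2z_1$ we have $u=e^{ic(t)}U$, where $c$ is smooth and vanishes to infinite order at $0$. In particular $|u(t,0)|\to\infty$ and $u|_{t=0}=u_*$.

Since $\tilde\rho_t=\tilde Q_z$, formula \eqref{Mad} shows that
$$
\cL u=\big(g_0(|u|^2)+\tilde\kappa\big)u
$$
with $\tilde\kappa$ real. For $z\ge3z_1$ we have $\tilde\kappa=\chi_1\kappa$. For $z\le3z_1$, the difference $\tilde\kappa-\kappa$ is smooth and vanishes to infinite order at $t=0$. Finally $\tilde\rho=\rho$ and $\tilde\rho_t=\rho_t$ at $t=0$ for $0<z\le5z_1$, because $\partial_t|v|^2$ at that time depends only on the data. For small $\delta$, Lemma \ref{lemA} therefore gives, on $-2\delta\le t\le0$, $z\le5z_1$,
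\begin{equation}\label{signs}
\tilde\kappa\ge0,\qquad\tilde\kappa_t\ge0,\qquad\tilde\rho_t\gtrsim d^{K-1},\qquad\tilde\rho\ge1+1/\eps .
\end{equation}
Moreover $\tilde\kappa=0$ for $z\ge4z_1$.

\subsection{Third step: construction of the nonlinearity}
For each $z\le5z_1$, the map $t\mapsto\tilde\rho(t,z)$ increases from a value $\rho^-(z)$ at $t=-2\delta$ to a value $\rho^+(z)$ at $t=0$, with $\rho^+(0)=\infty$. The function $b(t)=\beta(-1-t/\delta)$ increases from $0$ to $1$ on $[-2\delta,-\delta]$. Define $h(z,r)$ for $r\le\rho^+(z)$ by
$$
h\big(z,\tilde\rho(t,z)\big)=\frac{\partial_t(b\tilde\kappa)}{\tilde\rho_t},\qquad h(z,r)=0\ \text{ for }r\le\rho^-(z).
$$
By \eqref{signs}, $h$ is smooth and nonnegative. The functions $\tilde\rho$, $\tilde\kappa$ and $1/\tilde\rho_t$ are moderate, so each derivative of $h$ is bounded by a power of $1/d=e^L$. Since $r=\tilde\rho\gtrsim L^{1-\sigma}$, we get
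\begin{equation}\label{bdh}
|\partial^\alpha h(z,r)|\le C_\alpha\exp\big(C_\alpha r^{1/(1-\sigma)}\big).
\end{equation}
The derivatives of $\rho^+$ obey the same bound with $r=\rho^+(z)$.

For $z>0$ and $r'>0$, we extend $h$ by Seeley's formula:
$$
h(z,\rho^++r')=\beta\Big(\frac{r'}{\eta(z)}\Big)\sum_{n\ge0}a_n\,h(z,\rho^+-2^nr'),
$$
where $\eta(z)=\exp\big(-C_*\,\rho^+(z)^{1/(1-\sigma)}\big)$. The extension is smooth and still satisfies \eqref{bdh}. Note that it only concerns values of $r$ that tend to infinity as $z\to0$. The sum equals $h(z,\rho^+)+O\big(r'\sup_{r\le\rho^+}|h_r|\big)$, so that $h\ge-1$ everywhere if $C_*$ is large. We put $h=0$ for $z\ge5z_1$ and
$$
g(x,r)=g_0(r)+\int_0^rh(z,r')\,dr' .
$$

Property (1) follows from \eqref{small} and \eqref{signs}. Property (2) holds because $g_0'\ge2$ on the support of $h$. Property (3) follows from \eqref{bdh}, since $1/(1-\sigma)<p/2$. By construction $g(x,\tilde\rho)=g_0(\tilde\rho)+b\tilde\kappa$, so $u$ solves \eqref{NLSg} on $[-\delta,0)$.

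It remains to estimate the energy. For $z\le2z_1$ we have, uniformly in $t$,
$$
|\nabla u|^2\lesssim z^{-1}\big(\log\tfrac1z\big)^{-1-\sigma},\qquad|u|^2+F_0(u)\lesssim z^{-1/2}.
$$
By dominated convergence, $u(t)\to u_*$ in $H^1$ and $F_0(u(t))\to F_0(u_*)$ in $L^1$. Hence the integral in \eqref{small}, with $u(-\delta)$ in place of $u_*$, is at most $3\eps/4$ for small $\delta$. The remaining part of the Hamiltonian at time $-\delta$ is
$$
4\pi\int_{-2\delta}^{-\delta}\int_0^{4z_1}b\,\tilde\kappa\,\tilde\rho_t\,dz\,dt
\lesssim\frac1{\delta\log\frac1\delta}\int_{-2\delta}^{-\delta}\tilde Q(t,4z_1)\,dt\lesssim\frac1{\log\frac1\delta},
$$
by the upper bound in Lemma \ref{lemA}. It is less than $\eps/4$ for small $\delta$, and Theorem \ref{thmA} is proved.\qed

\section{Proof of Theorem \ref{thmB}}\label{secB}

We now take $K=2$ and $\lambda(L)=(\log L)^{-\sigma}$, with $1<\sigma<\gamma$. Let $\nu\ge0$ be smooth and compactly supported in $(\pi,3\pi/2)$, with $\int\nu(s)\sin s\,ds=-1$. Set
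$$
\Psi(s)=1+\int_s^\infty\sin(s'-s)\,\nu(s')\,ds' .
$$
Then $\Psi''+\Psi-1=\nu$, $\Psi(0)=0$ and $\Psi'(0)=-\int\nu(s)\cos s\,ds>0$. Thus \eqref{Psi} holds and Proposition \ref{propU} applies.

\subsection{First step: choice of the densities}
We keep the densities $\rho$, $j$, $A$ of $U$, and we choose new densities $\omega$, $B$ together with a potential energy density $V$.

Since $\sigma>1$, the function $E(\xi)=\int_{\log(1/\xi)}^\infty\lambda(\ell)\,d\ell/\ell$ is finite, and $E'(d)=\lambda/(Ld)$. For a large constant $C_1$, put
\begin{gather*}
\cE=C_1\big(E(d)-E(\tau)\beta(z\tau^{-2/3})\big),\\
V=\cE_z-zA,\qquad B=\frac{\cE_t}{2z},\qquad\omega=zA-V-\int_z^{z_0}(j_t+A)\,dz' .
\end{gather*}
The second term of $\cE$ is supported where $\tau\gtrsim d^{3/2}$, and $\cE$ vanishes at $z=0$. Hence all these functions are moderate. By direct substitution, the right-hand sides of \eqref{id1}--\eqref{id4}, evaluated on $(\rho,j,\omega,A,B)$, are respectively
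\begin{equation}\label{rhs}
0,\qquad V_z,\qquad V_t,\qquad P+V .
\end{equation}

We claim that
\begin{equation}\label{PV}
V\ge\frac\lambda{Ld},\qquad\text{and}\qquad\frac PV\longrightarrow+\infty\ \text{ as }d\to0 .
\end{equation}
Indeed, by \eqref{rhoA}, if $C_1$ is large then
$$
\frac\lambda{Ld}\le V\lesssim\frac\lambda{Ld}+\tau^{-2/3}\mathbf 1_{\{z\le\tau^{2/3}\}} .
$$
Let $I_0$ be the integral in \eqref{asP}. As $\nu\ge0$, we have $2P\ge I_0-C\lambda/(Ld)$.

If $z\le\tau^{2/3}$, then $L\approx k$. We keep the range $\tau^{2/3}\le z'\le\tau^{1/2}$ in $I_0$, on which $D\approx\tau$, and find
$$
I_0\gtrsim\frac{k\,|\lambda'(k)|}\tau\approx\frac\lambda{\tau\log L}.
$$
If $z\ge\tau^{2/3}$, then $D\le2d^{3/2}$, and the range $z\le z'\le2z$ gives $I_0\gtrsim L^{-2}d^{-3/2}$. In both cases $I_0$ dominates $\lambda/(Ld)$ and $V$ by a factor tending to infinity. This proves \eqref{PV}.

\subsection{Second step: a field that satisfies the conservation laws}
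\begin{lem}\label{lemB}
Let $z_*>0$ be small, let $\delta$ be small depending on $z_*$, and put $\cR_*=[-\delta,0]\times[0,z_*]$. On $\cR_*\setminus\{0\}$ there are a tame map $y$ with values in $\C^{39}$ and a tame real function $V_y$, both vanishing for $z\ge2z_*/3$, such that
\begin{equation}\label{cons}
\im\langle y,\cL y\rangle=0,\qquad2\re\langle\cL y,\partial y\rangle=\partial V_y\quad\text{for }\partial=\partial_t,\ \partial_z .
\end{equation}
Moreover, near the origin,
\begin{equation}\label{pos}
|y|^2\approx L\lambda,\qquad V_y\ge d^{-1/2},\qquad\re\langle y,\cL y\rangle-3V_y\ge d^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
We first realize the chosen densities up to flat errors, and then remove these errors.

\smallskip
\emph{Rotating components.} Let $\omega^U$ and $B^U$ be the corresponding densities of $U$. The function
$$
\Gamma=-\int_z^{z_0}(B-B^U)\,dz'-\frac i2(\omega-\omega^U)
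$$
is moderate. Choose a real $\chi\in C_0^\infty((-1,1))$ with $\sum_{n\in\mathbb Z}\chi(\cdot-n)^2=1$, and put $\chi_n=\chi(L-n)$. Only large values of $n$ occur. For those, let $N_n=\exp(n\log\log n)$ and
\begin{gather*}
\mathbf e_n=(\cos N_nt,\ \sin N_nt),\qquad\mathbf e_n^\perp=(-\sin N_nt,\ \cos N_nt),\\
Y_n=N_n^{-1/2}\chi_n\big(\mathbf e_n+\Gamma\mathbf e_n^\perp\big)\in\C^2 .
\end{gather*}
The frame $(\mathbf e_n,\mathbf e_n^\perp)$ is orthonormal, so the densities of $Y_n$ contain no oscillating factor. With $Z_n=\chi_n(1,\Gamma)\in\C^2$, one computes that $\rho$, $j$ and $A$ for $Y_n$ are $N_n^{-1}$ times those for $Z_n$, and that
$$
\omega[Y_n]=-2\chi_n^2\im\Gamma+N_n^{-1}\omega[Z_n],\qquad B[Y_n]=\chi_n^2\re\Gamma_z+N_n^{-1}B[Z_n].
$$
On the support of $\chi_n$ we have $d\approx e^{-n}$, so $N_n^{-1}$ is smaller than every power of $d$.

Let $Y^{\rm e}$ and $Y^{\rm o}$ be the sums of the $Y_n$ over even and odd $n$. In each sum the supports are disjoint. Therefore the map $(U,Y^{\rm e},Y^{\rm o})$, with values in $\C^5$, is tame and has the densities $(\rho,j,\omega,A,B)$ up to flat functions.

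Multiply this map and $V$ by a cut-off in $z$ that equals $1$ near $0$ and is supported in $[0,z_*/3)$. Call the results $y'$ and $V'$. By \eqref{rhs}, the defects
\begin{gather*}
f_0=2\im\langle y',\cL y'\rangle,\qquad f_1=2\re\langle\cL y',y'_z\rangle-V'_z,\\
f_2=2\re\langle\cL y',y'_t\rangle-V'_t
\end{gather*}
are flat at the origin. They are thus smooth on the closed rectangle, and they are supported in $z<z_*/3$. Replacing $V'$ by $V'-\int_z^\infty f_1\,dz'$, we may assume that $f_1=0$. The new $f_2$ is still smooth and supported in $z<z_*/3$.

\smallskip
\emph{Removal of the defects.} Let $\varphi\in C_0^\infty((0,z_*/3))$ satisfy $\int z\varphi\,dz=1$. Let $\chi_*(z)$ be a cut-off equal to $1$ on $[0,z_*/3]$ and to $0$ for $z\ge2z_*/3$. Define
\begin{gather*}
\varrho=1-\int_0^tf_0\,dt',\qquad c(t)=\int_0^t\!\!\int_0^\infty f_2\,dz\,dt',\qquad\hat A=\chi_*^2+(\chi_*')^2+c\varphi,\\
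W=z\hat A-\int_z^\infty\hat A\,dz',\qquad\hat B=\frac1{2z}\int_0^z\big(z'\hat A_t+W_t-f_2\big)dz' .
\end{gather*}
Since $\int_0^\infty W\,dz=0$ and $\int_0^\infty z\hat A_t\,dz=c'$, the smooth function $\hat B$ vanishes for $z\ge z_*/3$.

Consider the symmetric tensor on $\cR_*$ with entries
$$
h_{zz}=\frac{1+c\varphi-(\partial_z\sqrt\varrho)^2}\varrho,\qquad h_{tz}=\frac{\hat B-\partial_t\sqrt\varrho\;\partial_z\sqrt\varrho}\varrho,\qquad h_{tt}=C_2 .
$$
If $\delta$ is small then $h_{zz}\ge\frac12$, so this is a Riemannian metric for large $C_2$. By Nash's theorem it is induced by a smooth map $\mathbf n$ into the unit sphere of $\R^{34}$. The real field $y''=\chi_*\sqrt\varrho\,\mathbf n$ has the densities
$$
(\chi_*^2\varrho,\ 0,\ 0,\ \hat A,\ \hat B).
$$
One checks this separately for $z\le z_*/3$, where $\chi_*=1$, and for $z\ge z_*/3$, where $\varrho=h_{zz}=1$ and $h_{tz}=0$. For $y''$, the right-hand sides of \eqref{id1}, \eqref{id2} and \eqref{id3} are therefore $-f_0$, $W_z$ and $W_t-f_2$.

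It follows that $y=(y',y'')$ and $V_y=V'+W$ satisfy \eqref{cons}. Near the origin,
$$
|y|^2=\rho+O(1),\qquad V_y=V+O(1),\qquad\re\langle y,\cL y\rangle=P+V+O(1).
$$
Hence \eqref{pos} follows from \eqref{rho} and \eqref{PV}.
\end{proof}

\subsection{Third step: construction of the potential}
We add two components that solve the unperturbed equation and serve as coordinates.

Let $a=4/\eps$. By a logarithmic cut-off, there is a radial $\phi\in C_0^\infty(\{|x|<1\})$, with $0\le\phi\le a$ and arbitrarily small $H^1$ norm, that equals $a$ on a small disc $z\le3z_*$. Let $w=(w^1,w^2)$ be the local Schwartz solution of
$$
\cL w=g_0(|w|^2)w,\qquad w|_{t=0}=(\phi,z\phi).
$$
We choose $\phi$ so that $M(w)+H(w)\le\eps/2$, and we extend $w$ smoothly to $z<0$.

For $0\le z\le2z_*$, the ratio $\Pi=w^2/w^1$ satisfies $\Pi=z$ and $\Pi_t=i$ at $t=0$. Also $w(t)\to w(0)$ uniformly as $t\to0$. Put $\cN=(-2\delta,2\delta)\times(-\delta,2z_*)$, and fix $\delta$ so small that Lemma \ref{lemB} applies and the following properties hold:
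\begin{itemize}
\item $\Pi$ is a diffeomorphism of $\cN$ onto an open subset of $\C$;
\item $|w^1|\ge a/2$ on $\cN$, and $|\Pi|\le\frac54z_*$ on $\cN\cap\{z\le z_*\}$;
\item $|\Pi|\ge\frac32z_*$ whenever $|t|\le\delta$, $z\ge2z_*$ and $|w^1|\ge a/4$.
\end{itemize}
Our solution is
$$
u=(w,\eps_1y)\in\C^{41},
$$
where $y$ is extended by zero and $\eps_1\in(0,1)$ is small. It is Schwartz for $t<0$, and $|u(t,0)|\to\infty$. Set
\begin{gather*}
G=\cL u-g_0(|u|^2)u,\qquad R_1=2\re\langle u,G\rangle,\\
V_1=F_0(w)+\eps_1^2V_y-F_0(u).
\end{gather*}
These functions are tame and vanish for $z\ge2z_*/3$. By \eqref{cons},
\begin{equation}\label{G}
\im\langle u,G\rangle=0,\qquad2\re\langle G,\partial u\rangle=\partial V_1\quad\text{for }\partial=\partial_t,\ \partial_z .
\end{equation}
Up to errors $O(\eps_1^2|y|^2e^{C|y|^2})$, we have
$$
V_1=\eps_1^2V_y,\qquad R_1-6V_1=2\eps_1^2\big(\re\langle y,\cL y\rangle-3V_y\big).
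$$
Since $|y|^2=o(L)$, these errors are $O(\eps_1^2d^{-1/4})$. Thus \eqref{pos} gives
\begin{equation}\label{low}
V_1\ge-C\eps_1^2,\qquad R_1-6V_1\ge-C\eps_1^2\qquad\text{on }\cR_*\setminus\{0\},
\end{equation}
with $C$ independent of $\eps_1$.

\smallskip
\emph{Definition of $F$.} As explained in Section \ref{secE}, we extend $y$, $G$, $V_1$ and $R_1$ to tame functions on $\cN\setminus\{0\}$ that vanish for $z\ge z_*$. With $L=\log(1/|X|)$, put
$$
\eta(X)=\exp(-C_3L\log\log L).
$$
Choose $C_3$ so large that $\eta\le\min(\delta,|X|)/8$, and that these four functions and their gradients are bounded by $\eps_1^2/\eta(X)$ within distance $2\eta(X)$ of $X$. The function
$$
\Xi(X)=\beta\Big(\frac t\eta\Big)\,\beta\Big(-\frac z\eta\Big)\,\beta\Big(-\frac{t+\delta}\eta\Big)
$$
is tame and equals $1$ on $\cR_*\setminus\{0\}$. A point of its support with $z\le z_*$ is within distance $2\eta$ of $\cR_*$. Hence \eqref{low} remains true on the support of $\Xi$, with a larger $C$ that is still independent of $\eps_1$. So does the bound $|y|^2\gtrsim L\lambda$ near the origin.

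A point $v=(v^1,v^2,v')\in\C^{41}$ with $v^1\ne0$ and $v^2/v^1\in\Pi(\cN\setminus\{0\})$ can be written uniquely as
$$
v=\alpha\big(w(X),\ \eps_1y(X)+\hat y\big),\qquad X\in\cN\setminus\{0\},\quad\alpha\in\C\setminus\{0\},\quad\hat y\in\C^{39}.
$$
This defines smooth coordinates $(X,\alpha,\hat y)$. Multiplying $v$ by a complex number changes only $\alpha$.

Let $\psi_1$ be smooth and nondecreasing, equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac34,\infty)$. Let $\psi_2$ be smooth and constant on each side of $[-1,1]$, with $0\le\psi_2'\le1$ and $\psi_2(r)=r$ near $0$. Denote by $G'$ the last $39$ components of $G$. We define
\begin{multline*}
F_1(v)=\Xi\ \beta\Big(\frac{2|\hat y|^2}{\eta^2}-1\Big)\,\psi_1(|\alpha|)\,|\alpha|^6\\
\times\Big[V_1+(R_1-6V_1)\,\eta\,\psi_2\Big(\frac{|\alpha|-1}\eta\Big)+2\re\langle G',\hat y\rangle\Big],
\end{multline*}
where $\Xi$, $\eta$, $V_1$, $R_1$ and $G'$ are evaluated at $X$. We set $F_1=0$ at all other points, and $F=F_0+F_1$. This potential is phase invariant.

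\smallskip
\emph{Smoothness and growth.} Where $F_1\ne0$, the point $X$ stays in a compact subset of $\cN\cap\{z\le z_*\}$, and $|\alpha|\ge\frac12$, $|\hat y|\le1$. Consequently
$$
|v^1|\ge a/4=1/\eps,\qquad1+|v|^2\gtrsim L\lambda(L).
$$
The first inequality gives property (1). The second shows that $X$ stays away from $0$ when $v$ is bounded. Hence $F_1$ is smooth on $\C^{41}$.

Each derivative of $F_1$ is $O\big((1+|v|)^N\exp(NL\log\log L)\big)$ for some $N$. Since $L(\log L)^{-\sigma}\lesssim1+|v|^2$ and $\sigma<\gamma$, we have $L\log\log L=o(|v|^2\log^\gamma|v|)$ as $|v|\to\infty$. This gives property (3).

\smallskip
\emph{The defocusing property.} Fix $X$ in the support of $\Xi$ and $|\hat y|\le\eta$, and let $r=|\alpha|$ vary. By \eqref{low} and the choice of $\eta$, the bracket in $F_1$ and its derivative in $r$ are both at least $-C\eps_1^2$. Therefore
$$
r^{-6}F_1\ge-C\eps_1^2\,\mathbf 1_{\{r\ge1/2\}},\qquad\partial_r(r^{-6}F_1)\ge-C\eps_1^2\,\mathbf 1_{\{1/2\le r\le2\}} .
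$$
On the other hand, $F_0(v)=\sum_{n\ge3}c_n|v|^{2n}$ with all $c_n>0$, and $|v|\ge ra/2$. Hence $r^{-6}F_0$ and $\partial_r(r^{-6}F_0)$ are bounded below for $r\ge\frac12$ by a positive constant independent of $\eps_1$.

For small $\eps_1$ we conclude that $F\ge\frac12F_0$ and that $r\mapsto r^{-6}F(rv)$ is nondecreasing for every $v$. The latter means that $2\re\langle v,\partial_{\bar v}F\rangle\ge6F$. This is property (2).

\smallskip
\emph{The equation.} We must show that $\partial_{\bar v}F_1(u)=G$, that is, that the differential of $F_1$ at $u(t,z)$ is $2\re\langle G,\cdot\rangle$.

If $z\le z_*$, the point $u(t,z)$ has the coordinates $X=(t,z)$, $\alpha=1$, $\hat y=0$. The coordinate vectors at this point are
$$
u_t,\qquad u_z,\qquad u,\qquad iu,\qquad(0,0,e)\ \text{ with }e\in\C^{39}.
$$
The derivatives of $F_1$ along them are $\partial_tV_1$, $\partial_zV_1$, $R_1$, $0$ and $2\re\langle G',e\rangle$. By \eqref{G} and the definition of $R_1$, these are the values of $2\re\langle G,\cdot\rangle$ on the same vectors.

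If $z>z_*$, then $G=0$ and $F_1$ vanishes near $u(t,z)$. For $z<2z_*$ this is because $X=(t,z)$. For $z\ge2z_*$ it follows from the last two properties of $\Pi$ listed above.

Thus $u$ solves \eqref{NLS} on $[-\delta,0)$. We have also found that $F(u)=F_0(w)+\eps_1^2V_y$. Evaluating at $t=-\delta$, we get
$$
M(u)+H(u)=M(w)+H(w)+O(\eps_1^2),
$$
which is at most $\eps$ for small $\eps_1$. Theorem \ref{thmB} is proved.\qed

\appendix
\section{Global existence up to the Moser--Trudinger growth}

We prove Proposition \ref{propC}. The argument is standard; see \cite{NO,CIMM} for finer results. Recall the Moser--Trudinger inequality in the form given by Ruf \cite{Ruf}:
$$
\sup_{\|f\|_{H^1}\le1}\int_{\R^2}\big(e^{4\pi|f|^2}-1\big)dx<\infty .
$$
Since $F\ge0$, we have $\|u(t)\|_{H^1}^2\le M+H\le2\pi/a$. Applying the inequality to a multiple of $|u|$, we see that $W=e^{a|u|^2}-1$ is bounded in $L^2(\R^2)$, uniformly in time.

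Differentiating \eqref{NLS} in time gives $|\cL u_t|\lesssim(1+W)|u_t|$. On an interval $[t_0,t_0+T]$, the Strichartz estimates \cite{Caz} and H\"older's inequality yield
$$
\|u_t\|_{L^\infty_tL^2_x}+\|u_t\|_{L^4_{t,x}}\lesssim\|u_t(t_0)\|_{L^2}+T\|u_t\|_{L^\infty_tL^2_x}+T^{1/2}\|W\|_{L^\infty_tL^2_x}\|u_t\|_{L^4_{t,x}} .
$$
Taking $T$ small and iterating, we find that $\|u_t\|_{L^2}$ grows at most exponentially. The equation then gives
$$
\|\Delta u\|_{L^2}\lesssim\|u_t\|_{L^2}+1+\|u\|_{L^\infty}\lesssim\|u_t\|_{L^2}+1+\|u\|_{H^2}^{1/2}.
$$
Hence $u$ is bounded in $H^2\subset L^\infty$ on bounded time intervals, and it is global. If the growth is $e^{|u|^p}$ with $p<2$, the hypothesis holds for every $a>0$, which gives the last assertion.\qed

\end{document}
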